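# Asymptotically exact minimax risk of locally private distribution function estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of a distribution function on the grid $\{1,\dots,k\}^d$ from $n$ samples under $\epsilon$-local differential privacy, where the loss is the maximum error. We determine the minimax risk together with its leading constant. Let $N=n\sinh^2(\epsilon/2)$, with $d$ fixed and $\epsilon$ bounded. If $k\to\infty$ and $k^{2d}\le N^{1+o(1)}$, the risk is
$$(1+o(1))\,\frac{\sqrt{2d}}{\pi^d}\,\frac{(\log k)^{d+1/2}}{\sqrt N}.$$
An explicit non-interactive scheme attains this value, and no interactive protocol improves on it. For $d=1$ we also find the constants for much larger alphabets, where interaction reduces the risk by the factor $2\log k/\log N$. The lower bounds extend the local Bayesian method of Ye and Barg to a growing dimension and a non-quadratic loss.

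## I. Introduction

Without privacy constraints, the empirical distribution function is asymptotically minimax for the maximum error, or Kolmogorov distance [2], [3]. Under local differential privacy the statistician sees only randomized reports and must also decide how they are produced. We ask for the private counterpart of the classical theorem: what is the smallest possible error, and which scheme attains it? In the privacy literature this task is known as answering threshold queries, and it underlies range queries and quantile estimation.

### A. Existing results

For $d=1$, the hierarchical scheme of Cormode et al. [4] has error $O((\log k)^{3/2}/(\epsilon\sqrt n))$. An efficient implementation is given in [7]. The factorization mechanism of Edmonds et al. [5] gives the exponent $d+1/2$ in dimension $d$.

On the converse side, [5] shows that non-interactive protocols need $\Omega(\log^2k)$ samples for thresholds, against an upper bound of $O(\log^3k)$. Aamand et al. [6] meet the same gap for the median. Liu, Chang and Hu [8] recently showed that the integrated squared error has minimax order $(\log N)^2/N$ on smooth classes, even with interaction. This loss does not see the extra factor $\sqrt{\log N}$ caused by the maximum. In the central model, the order of the maximum error of prefix sums was found in [9], [10]. None of these results gives a leading constant.

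Exact constants are known for a different problem. Ye and Barg [1] found the asymptotic minimax risk of estimating a probability vector of fixed length under mean square loss.

### B. Our contributions

We find the asymptotically exact risk in Kolmogorov distance in every fixed dimension, for alphabets of size up to about $\sqrt N$. The lower bound allows biased estimators and arbitrary interaction. In dimension one we also find the two different constants for larger alphabets, with and without interaction, and the constant for bounded densities on an interval.

The key idea comes from [1]. One places a prior near the uniform distribution and shows that the log-posterior is nearly quadratic, uniformly over all mechanisms. The risk is then bounded through the trace of the quadratic form, which privacy controls. What we add is a way to extract the exact size of a maximum from this information.

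Several other ingredients are borrowed.

- Trace bounds on Fisher information for interactive protocols appear in [11].
- Our truncated second moment calculation is the standard one from Gaussian multiplicative chaos [13]. We use it to prove a statement of channel resolvability type [14].
- Our scheme combines optimized unary encoding [12] with a random choice of scale, as in [4].
- The first round of our interactive protocol is a tree search of the kind used for heavy hitters [15].
- The quantity $\pi^{-1}\log k$ is familiar as the asymptotic factorization norm of the prefix sum matrix [16].

### C. Organization of the paper

Section II formulates the problem and records the known facts that we use. Section III states the results and explains the ideas. Section IV outlines the lower bound, which is proved in Section V. Section VI constructs the optimal schemes, and Section VII lists open questions. Three calculations are deferred to the appendices.

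## II. Problem formulation and existing results

**Notation.** Let $[k]=\{1,\dots,k\}$. For a signed measure $p$ on $[k]^d$, put $F_p(t)=p\{z:z\le t\}$, with the coordinatewise order, and $p\cdot s=\sum_zp(z)s(z)$. The Euclidean norm is $|\cdot|$, and logarithms are natural. Put
$$\kappa=\sinh^2(\epsilon/2),\qquad N=n\kappa .$$
The numbers $d$ and $\epsilon_0$ are fixed. Both $k$ and $\epsilon\in(0,\epsilon_0]$ may vary with $n$. All limits are taken as $k,N\to\infty$, and implied constants may depend on $d$ and $\epsilon_0$.

### A. Problem formulation

User $i$ holds a sample $X_i$, and $X_1,\dots,X_n$ are independent with an unknown distribution $p$ on $[k]^d$. A protocol produces a public transcript $Y$. Suppose that each message depends only on the earlier transcript and on the speaker's sample and private coins. Grouping the messages by speaker then factorizes the likelihood, and we take this factorization as the definition.

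**Definition 2.1.** A protocol is *$\epsilon$-locally private* if, given the samples $x_1,\dots,x_n$, the transcript has density $\prod_iw_i(y|x_i)$ with respect to a fixed measure, where
$$w_i(y|z)\le e^\epsilon w_i(y|z')\quad\text{for all }i,y,z,z'.$$
It is *non-interactive* if $Y=(Y_0,Y_1,\dots,Y_n)$, where $Y_0$ is public randomness and each $Y_i$ is generated independently from $(X_i,Y_0)$.

The general definition covers fully interactive protocols [17], in which a user may speak many times. Let
$$r^{\rm int}=\inf\ \sup_p\ \mathbb E\max_t|\hat F(t)-F_p(t)|,$$
where the infimum is over all $\epsilon$-locally private protocols and all estimators $\hat F$. Define $r^{\rm ni}$ in the same way for non-interactive protocols. Clearly $r^{\rm int}\le r^{\rm ni}$.

**Main Problem:** *Find $r^{\rm int}$ and $r^{\rm ni}$ up to a factor $1+o(1)$, and construct protocols that attain them.*

### B. Previous results

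**Definition 2.2** (unary encoding [12]). Fix disjoint subsets of the alphabet, called *boxes*. A report consists of one bit for each box. Under the *null law* $Q_0$ the bits are independent and equal $1$ with probability $1/(e^\epsilon+1)$. A user holding $x$ samples from $Q_0$, except that the bit of the box containing $x$, if there is one, is fair.

Given a report, let $s(z)=(e^\epsilon-1)/2$ if $z$ lies in a box with bit $1$. Let $s(z)=(e^{-\epsilon}-1)/2$ if $z$ lies in a box with bit $0$, and $s(z)=0$ if $z$ lies in no box. The user's report has density $1+s(x)$ with respect to $Q_0$. This density lies in $[(1+e^{-\epsilon})/2,(1+e^\epsilon)/2]$, so the scheme is $\epsilon$-locally private. Also $|s|=O(\sqrt\kappa)$, and direct calculation gives
$$\mathbb E_0s(z)=0,\qquad \mathbb E_xs(z)=\mathbb E_0\,s(z)s(x)=\kappa\,\mathbf 1\{z,x\text{ lie in the same box}\}.\tag{1}$$

We use two standard inequalities [18, Chs. 2 and 13]. First, let each of $\xi_1,\dots,\xi_M$ be an average of $n$ independent centered variables with variance at most $v$ and absolute value at most $c$. Then
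$$\mathbb E\max_l|\xi_l|\le\sqrt{2v\log(2M)/n}+c\log(2M)/n.\tag{2}$$
Second, orthants form a VC class. Hence, for any $a_1,\dots,a_n\in\mathbb R^d$ and independent fair signs $\varsigma_i$,
$$\mathbb E\sup_t\Big|\sum_i\varsigma_i\mathbf 1\{a_i\le t\}\Big|=O(\sqrt n).\tag{3}$$

## III. Overview of the results and the main ideas of the proof

### A. Main results

**Theorem 3.1.** *If $2d\log k\le(1+o(1))\log N$, then both $r^{\rm int}$ and $r^{\rm ni}$ equal*
$$(1+o(1))\,\frac{\sqrt{2d}}{\pi^d}\,\frac{(\log k)^{d+1/2}}{\sqrt N}.$$

**Theorem 3.2.** *Let $d=1$ and $k\ge\sqrt N$.*

*(a) If $\log\log k=o(\log N)$, then*
$$r^{\rm ni}=(1+o(1))\,\frac{\log k\,\sqrt{\log N}}{\pi\sqrt N}.$$

*(b) If $\log k=o(\log^2N)$, then*
$$r^{\rm int}=(1+o(1))\,\frac{(\log N)^{3/2}}{2\pi\sqrt N},$$
*and two rounds suffice.*

**Corollary 3.3.** *Fix $M>1$. For densities on $[0,1]$ bounded by $M$, the minimax risk in Kolmogorov distance is*
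$$(1+o(1))\,\frac{(\log N)^{3/2}}{2\pi\sqrt N},$$
*with or without interaction.*

The non-interactive upper bounds use no public randomness, while the lower bounds allow it.

### B. Main ideas of the proof

The constant can be guessed as follows. Frequency $j$ of the density enters the distribution function with weight $\omega_j=\prod_i(2\pi|j_i|)^{-1}$. If a protocol collects Fisher information $I_j$ at this frequency, privacy forces $\sum_jI_j\le N$. The variance at one point is then about $\sum_j\omega_j^2/I_j\ge W^2/N$, where $W=\sum_j\omega_j\approx(\pi^{-1}\log k)^d$. Taking the maximum over $k^d$ points suggests a further factor $\sqrt{2d\log k}$.

This is only a heuristic. A protocol could accept a larger variance in return for more strongly correlated errors. Its information matrix need not be diagonal, and under interaction it depends on the data. Moreover, we need almost $\sqrt N$ parameters, whereas the Gaussian approximation in [1] is for a fixed number.

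We therefore use the quadratic approximation only along short shifts of the parameter. After seeing the transcript, we construct one shift for each point $x$, designed to raise the distribution function at $x$. Any single shift moves the posterior far in total variation. However, a shift at a *random* point leaves the posterior almost unchanged, provided that its squared length in the information metric is slightly less than twice the logarithm of the number of points. The posterior risk is then at least the average rise, and a trace inequality bounds this rise from below.

## IV. Sketch of the proof of the lower bounds

All the lower bounds follow from one statement.

**Proposition 4.1.** *Fix $\beta\in(0,1/10)$. Let $m\to\infty$ and $b\ge1$ be integers with $mb\le k$ and $N\ge m^{2d+6\beta}$. Put $S=\log m$ and $T=\log(mb)$. Assume one of the following.*

- *Case 1: $b=1$, and the protocol is arbitrary.*
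- *Case 2: $d=1$, $b\to\infty$, $T\le m^\beta$, and the protocol is non-interactive.*

*Then the worst-case risk of every estimator is at least*
$$(1-O(\beta)-o(1))\,(T/\pi)^d\sqrt{2dS/N}.$$

The constant in $O(\beta)$ depends only on $d$. Other constants in Section V and Appendix B may also depend on $\beta$. No constant and no $o(1)$ term depends on the protocol.

To deduce the lower bounds, take $m=\lfloor\min(k,N^{1/(2d+6\beta)})\rfloor$. Case 1 gives Theorems 3.1 and 3.2(b), and Case 2 with $b=\lfloor k/m\rfloor$ gives Theorem 3.2(a). In each case we let $\beta\to0$ last.

The proof of the proposition has five steps. We construct a local prior, approximate the posterior, choose the shifts, show that a random shift is undetectable, and bound the Bayes risk. The table lists the main notation.

| Symbol | Meaning |
|---|---|
| $x\in[m]^d$, $t_x$ | a cell, and the point in it where the error is measured |
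| $\operatorname{avg}_x$ | the average over cells |
| $\omega_j$, $W$ | the weight of frequency $j$, and the total weight |
| $P$, $A$ | the prior precision, and the approximate posterior precision |
| $\nu$ | the posterior |
| $c_x$, $a_x$ | the shift for cell $x$, in standardized and original coordinates |

Both the lower and the upper bounds use the discrete Hilbert kernel. For an integer $K\ge2$, define
$$H_K(v)=\frac1K\cot\frac{\pi(v+1/2)}K,\qquad \bar H_K(t)=\sum_{v=0}^{t-1}H_K(v).$$
Both are regarded as functions on $\mathbb Z_K$, and $\|v\|$ denotes the distance from $v$ to $K\mathbb Z$.

**Lemma 4.2.** *Write $H=H_K$.*

*(a) $H(-1-v)=-H(v)$, $\sum_vH(v)=0$, and $H$ decreases on $\{0,\dots,K-1\}$.*

*(b) $\sum_{v'}H(v+v')H(v')=\mathbf 1\{v=0\}-1/K$. Thus convolution with $H$ annihilates constants and is an isometry on vectors with zero sum.*

*(c) $\bar H_K(t)=\pi^{-1}\log(1+\|t\|)+O(1)$ and $\sum_v|H(v)|=O(\log K)$. Also $H(\ell-1)-H(\ell)=O(\ell^{-2})$ for $1\le\ell\le(K-1)/2$.*

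The proof is given in Appendix A.

## V. Asymptotically tight lower bound: Proof of Proposition 4.1

### A. The local prior

We use only the symbols in $[mb]^d$, and $u$ denotes the uniform distribution on them. They are divided into cells indexed by $x\in[m]^d$, which we identify with $\mathbb Z_m^d$. A cell is one symbol in Case 1, and a block of $b$ consecutive symbols in Case 2.

For $0<j<m/2$, let $e_j(x)=\sqrt2\cos(2\pi jx/m)$ and $e_{-j}(x)=\sqrt2\sin(2\pi jx/m)$. For vectors, let $e_j(x)=\prod_ie_{j_i}(x_i)$. These functions are orthonormal for $\operatorname{avg}_x$. Summing $e_j(x)e_j(x')$ over the signs of the $j_i$ gives $\prod_i2\cos(2\pi j_i(x_i-x_i')/m)$. Put
$$J_0=\lceil m^{2\beta}\rceil,\qquad J_1=\lfloor m^{1-\beta}\rfloor .$$
The parameter $\theta$ has one coordinate for each of the following frequencies.

*Low frequencies.* These are the vectors $j$ with $J_0<|j_i|\le J_1$ for all $i$. Set $\omega_j=\prod_i(2\pi|j_i|)^{-1}$ and
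$$G_\theta=\sum_{j\text{ low}}\theta_j\omega_je_j,\qquad h_\theta=m^d\nabla_1\cdots\nabla_dG_\theta=\sum_{j\text{ low}}\theta_jh_j,$$
where $\nabla_i$ is the backward difference in $x_i$. Explicitly,
$$h_j(x)=\pm\prod_i\frac{m\sin(\pi|j_i|/m)}{\pi|j_i|}\,e_{-j_i}(x_i-\tfrac12).$$
The $h_j$ are therefore orthogonal, with mean zero, mean square at most $1$, and $|h_j|\le2^{d/2}$. Let $\psi_j$ be the signed measure that spreads the mass $h_j(x)/m^d$ evenly over cell $x$. In Case 1, put $t_x=x$.

*High frequencies (Case 2 only).* Let $\mathcal I$ be the set of integers in $[\beta b,(1-\beta)b]$, and let
$$\lambda=\min_{t\in\mathcal I}\bar H_b(t)=\pi^{-1}\log b+O(1).$$
Draw $\tau_x$ uniformly from $\mathcal I$, independently for each cell, and let $t_x$ be the $\tau_x$-th symbol of cell $x$. The vector $\tau$ is part of the prior and is revealed to the estimator only after the protocol has run.

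Let $\eta_x$ be the signed measure on cell $x$ that gives its $z$-th symbol the mass $\lambda H_b(\tau_x-z)/\bar H_b(\tau_x)$. It has total mass zero, mass $\lambda$ up to $t_x$, and $\|\eta_x\|_1=O(\lambda)$. For $J_1<|j|<m/2$, set
$$\omega_j=\lambda/m,\qquad\psi_j=\operatorname{avg}_xe_j(x)\eta_x .$$

In both cases,
$$W:=\sum_j\omega_j=(1+o(1))\Big(\frac{T-3\beta S}\pi\Big)^d.\tag{4}$$
Let $\Psi_\theta=\sum_j\theta_j\psi_j$ and $\varphi_x=(\omega_je_j(x))_j$. Summing the differences gives
$$f_x(\theta):=F_{\Psi_\theta}(t_x)=\langle\theta,\varphi_x\rangle+\sum_{\emptyset\ne\sigma\subseteq[d]}(-1)^{|\sigma|}G_\theta(x^\sigma)-\Big(1-\frac{\tau_x}b\Big)\frac{h_\theta(x)}m.\tag{5}$$
Here $x^\sigma$ is $x$ with the coordinates in $\sigma$ replaced by $0$, and the last term is present only in Case 2.

Let $\bar u=u$ in Case 1, and $\bar u=\frac12u+\frac12\operatorname{avg}_x|\eta_x|/\|\eta_x\|_1$ in Case 2. With $\rho=m^{-\beta}$, define
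$$p_\theta=(1-\rho)u+\rho\bar u+\Psi_\theta,\qquad\|\theta\|_*=\max_z\frac{|\Psi_\theta(z)|}{\bar u(z)},\qquad\Theta_a=\{\theta:\|\theta\|_*\le a\rho\}.$$
For $\theta\in\Theta_1$, $p_\theta$ is a probability distribution and $\|p_\theta-u\|_1\le3\rho$. Given $\tau$, the prior is $\mathcal N(0,P^{-1})$ conditioned on $\Theta_1$, where
$$P=\operatorname{diag}(\beta N\omega_j/W).$$

**Lemma 5.1.** *Under $\mathcal N(0,P^{-1})$:*

*(a) $\langle\theta,\varphi_x\rangle$ and $G_\theta(x)$ have variance at most $W^2/(\beta N)$;*

*(b) $h_\theta(x)$ has variance $O(Wm^{2d}/N)$;*

*(c) $\Psi_\theta(z)/\bar u(z)$ has variance $O(m^{-4\beta})$.*

*Consequently, the prior mass outside $\Theta_{1/4}$ is at most some $\zeta=o(1)$, uniformly in $\tau$.*

*Proof.* Part (a) follows from $\sum_j\omega_j^2e_j(x)^2/P_{jj}=W^2/(\beta N)$. For (b), there are $O(m^d)$ low frequencies, and each has $1/\omega_j=O(m^d)$.

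For (c), the low frequencies contribute at most $2|h_\theta(x)|$, where $x$ is the cell of $z$. The high frequencies contribute at most $2\|\eta_x\|_1|\sum_{j\text{ high}}\theta_je_j(x)|$, whose second moment is $O(\lambda Wm^2/N)$. Now use $\lambda=O(W)$, $W=O(m^\beta)$ and $N\ge m^{2d+6\beta}$.

Finally, a union bound over the $e^{dT}$ symbols gives $\zeta\le2\exp(dT-cm^{2\beta})$ for some $c>0$. This tends to zero because $T=O(m^\beta)$. ∎

We will also use the following consequence of the Cauchy–Schwarz inequality. A linear functional with variance $v$ under $\mathcal N(0,P^{-1})$ has absolute value at most $\sqrt{v\,a^TPa}$ at any vector $a$.

### B. Quadratic approximation of the log-posterior

Fix a transcript $y$, and let
$$s_i(z)=\frac{w_i(y|z)}{u\cdot w_i(y|\cdot)}-1.$$
Under $u$, the function $1+s_i$ has mean $1$ and takes values in some interval $[a,e^\epsilon a]$. Hence $|s_i|\le e^{\epsilon_0}-1$ and
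$$u\cdot s_i^2\le(1-a)(e^\epsilon a-1)\le\kappa.\tag{6}$$

The posterior $\nu$, given $y$ and $\tau$, has density proportional to $e^{-V}$ on $\Theta_1$, where
$$V(\theta)=\tfrac12\theta^TP\theta-\sum_i\log\big(1+(p_\theta-u)\cdot s_i\big).$$
Put $v_i=(\psi_j\cdot s_i)_j$ and $A=P+\sum_iv_iv_i^T$. Then
$$\nabla^2V=P+\sum_i\frac{v_iv_i^T}{(1+(p_\theta-u)\cdot s_i)^2}.$$
Since $(p_\theta-u)\cdot s_i=O(\rho)$, for every transcript we have
$$(1-O(\rho))A\preceq\nabla^2V\preceq(1+O(\rho))A\quad\text{on }\Theta_1.\tag{7}$$

**Lemma 5.2.** *For large $m$, $\mathbb E\operatorname{tr}A\le(1+O(\beta))N$.*

*Proof.* We have $\operatorname{tr}P=\beta N$. Let $\bar s_i(x)$ be the mean of $s_i$ on cell $x$. By Bessel's inequality, the low frequencies contribute at most $\operatorname{avg}_x\bar s_i(x)^2$ to $|v_i|^2$. In Case 1 this is at most $\kappa$ by (6), which proves the claim.

In Case 2, the high frequencies contribute at most $\operatorname{avg}_x(\eta_x\cdot s_i)^2$. For a fixed function $s_i$, Lemma 4.2(b) shows that the mean of $(\eta_x\cdot s_i)^2$ over $\tau_x$ is at most $b/|\mathcal I|$ times the variance of $s_i$ within cell $x$. The variances between cells and within cells add up to $u\cdot s_i^2$. So the mean of $|v_i|^2$ over $\tau$ is at most $\kappa b/|\mathcal I|\le\kappa/(1-3\beta)$.

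It remains to account for the dependence between $s_i$ and $\tau$. The protocol is non-interactive, so $s_i$ is a function of $(Y_0,Y_i)$. Given $(\tau,\theta)$, this pair has density $1+(p_\theta-u)\cdot s_i=1+O(\rho)$ with respect to its law under $u$, and that law does not involve $\tau$. Therefore $\mathbb E|v_i|^2\le(1+O(\rho))\kappa/(1-3\beta)$. ∎

### C. The shifts and the trace inequality

Define $\gamma>0$ by $\gamma^2W=2(1-4\beta)dS$, and let
$$c_x=\big(\gamma\sqrt{\omega_j}\,e_j(x)\big)_j,\qquad\Delta=W\sqrt{S/N}.$$
Then $|c_x|^2=2(1-4\beta)dS$.

**Lemma 5.3.** *There is a matrix $R$ with $R^TAR=I$ for which the shifts $a_x=Rc_x$ satisfy*
$$\max_x|f_x(a_x)|=O(\Delta),\qquad\operatorname{avg}_xf_x(a_x)\ge W\sqrt{\frac{2(1-4\beta)dS}{\operatorname{tr}A}}-o(\Delta).$$

*Proof.* By orthonormality,
$$C:=\operatorname{avg}_xc_x\varphi_x^T=\operatorname{diag}(\gamma\omega_j^{3/2}).$$
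Let $B=(CA^{-1}C)^{1/2}$ and $R=A^{-1}CB^{-1}$. Then $R^TAR=I$ and
$$\operatorname{avg}_x\langle a_x,\varphi_x\rangle=\operatorname{tr}(RC)=\operatorname{tr}B .$$
Since $A=CB^{-2}C$ and $(B^{-2})_{jj}\ge B_{jj}^{-2}$, we have $\operatorname{tr}A\ge\sum_jC_{jj}^2/B_{jj}^2$. Hölder's inequality now gives
$$\gamma^{2/3}W=\sum_j(C_{jj}/B_{jj})^{2/3}B_{jj}^{2/3}\le(\operatorname{tr}A)^{1/3}(\operatorname{tr}B)^{2/3}.$$
Thus $\operatorname{tr}B\ge\gamma W^{3/2}/\sqrt{\operatorname{tr}A}$, which is the main term.

Consider the remaining terms in (5). For $i\in\sigma$, the point $x^\sigma$ does not depend on $x_i$, while $c_x$ averages to zero over $x_i$. So $G_{a_x}(x^\sigma)$ has average zero.

Next, $a_x^TPa_x\le a_x^TAa_x=|c_x|^2=O(S)$. By Lemma 5.1(b), the last term of (5) is $O(\sqrt{WS/N})=o(\Delta)$. By Lemma 5.1(a), each of the other terms is $O(\Delta)$. ∎

### D. A random shift leaves the posterior almost unchanged

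Call $(y,\tau)$ *typical* if $\nu(\Theta_{1/4})\ge1-\sqrt\zeta$. By Markov's inequality, this happens with probability at least $1-\sqrt\zeta$.

Call a vector $(J^1,\dots,J^d)$ a *scale* if each entry is of the form $2^lJ_0\le J_1$ with an integer $l\ge0$. A scale defines a projection of $c_x$, which keeps only the low frequencies with $|j_i|\le J^i$ for all $i$. Let $\mathcal P_x$ consist of these $O(S^d)$ projections and $c_x$ itself. Every $c'\in\mathcal P_x$ satisfies $\langle c',c_x\rangle=|c'|^2$.

**Lemma 5.4.** *Let $x\ne x'$, and let $\delta_i$ be the distance from $(x_i-x_i')/m$ to $\mathbb Z$. Put $\delta=\max_i\delta_i$.*

*(a) If $\delta\ge1/J_0$, then $|\langle c_x,c_{x'}\rangle|\le O(1/(J_0\delta))+o(1)$.*

*(b) If $\delta<1/J_0$, then there is $c'\in\mathcal P_x$ with*
$$\langle c_x-c',c_{x'}\rangle=O(1),\qquad e^{|c'|^2/2}\le\prod_i\frac1{J_0\max(\delta_i,1/m)}.$$

The proof is given in Appendix B.

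**Lemma 5.5.** *Let $(y,\tau)$ be typical, and let $R^TAR=I$. Draw $\theta$ from $\nu$ and, independently, a uniform cell $x$. Then the law of $\theta+Rc_x$ is within $o(1)$ of $\nu$ in total variation, uniformly in $y,\tau$ and $R$.*

*Proof.* **1. Likelihood ratios.** Let $|c|^2\le8dS$ and $a=Rc$. By Lemma 5.1(c),
$$\|a\|_*=O(m^{-2\beta}\sqrt S)\le\rho/4.$$
Put $Z=R^T\nabla V(\theta)$ and $\mathcal L(c)=\exp(\langle Z,c\rangle-|c|^2/2)$. Since $\rho S\to0$, Taylor's formula and (7) show that the posterior density satisfies
$$\frac{\nu(\theta-a)}{\nu(\theta)}=(1+o(1))\mathcal L(c)\quad\text{for }\theta\in\Theta_{1/2}.\tag{8}$$
Write $\mathbb E'$ for integration against $\nu$ over $\Theta_{1/2}$. We have $\Theta_{1/2}-a\supseteq\Theta_{1/4}$, so integrating (8) gives
$$\mathbb E'e^{\langle Z,c\rangle}=(1+o(1))e^{|c|^2/2}\quad\text{uniformly for }|c|^2\le8dS.\tag{9}$$
This is the only Gaussian property that we need.

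**2. First moment.** Define
$$\mathcal L_x=\mathcal L(c_x)\,\mathbf 1\big\{\langle Z,c'\rangle\le|c'|^2+\beta S\text{ for all }c'\in\mathcal P_x\big\}.$$
Fix $c'\in\mathcal P_x$ and put $\vartheta=\beta/(2d)$. Applying (9) to $c_x+\vartheta c'$ gives
$$\mathbb E'\big[\mathcal L(c_x)\mathbf 1\{\langle Z,c'\rangle>|c'|^2+\beta S\}\big]\le(1+o(1))e^{\vartheta^2|c'|^2/2-\vartheta\beta S}=O(m^{-\beta^2/(4d)}).$$
A union bound over $\mathcal P_x$ shows that $\mathbb E'\mathcal L_x=1-o(1)$.

**3. Second moment.** For any $c'\in\mathcal P_x$, the indicator in $\mathcal L_x$ is at most $\exp(|c'|^2+\beta S-\langle Z,c'\rangle)$. Applying (9) to $c_x+c_{x'}-c'$, we obtain
$$\mathbb E'\mathcal L_x\mathcal L_{x'}\le(1+o(1))\,m^\beta\exp\big(\langle c_x-c',c_{x'}\rangle+|c'|^2/2\big).\tag{10}$$
We average over $(x,x')$, separating three kinds of pairs.

- If $x=x'$, take $c'=c_x$ in (10). These pairs contribute $O(m^{-d}m^\beta m^{(1-4\beta)d})=o(1)$.
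- If $x\ne x'$ and $\delta<1/J_0$, use (10) and Lemma 5.4(b). The average of $1/\max(\delta_i,1/m)$ over $x_i'$ is $O(S)$. So these pairs contribute $O(m^\beta(S/J_0)^d)=o(1)$.
- If $\delta\ge1/J_0$, drop the indicators. Then (9) gives the bound $(1+o(1))e^{\langle c_x,c_{x'}\rangle}$. By Lemma 5.4(a), this is always $O(1)$. It is $1+o(1)$ when $\delta\ge J_0^{-1/2}$, which holds for all but a fraction $o(1)$ of the pairs.

**4. Conclusion.** Let $\bar{\mathcal L}=\operatorname{avg}_x\mathcal L_x$. We have shown that $\mathbb E'\bar{\mathcal L}=1-o(1)$ and $\mathbb E'\bar{\mathcal L}^2\le1+o(1)$. Hence $\mathbb E'|\bar{\mathcal L}-1|=o(1)$.

By (8), on $\Theta_{1/2}$ the density of $\theta+Rc_x$ is at least $(1-o(1))\bar{\mathcal L}$ times that of $\nu$. The integral of the minimum of the two densities is therefore at least
$$(1-o(1))\,\mathbb E'\min(1,\bar{\mathcal L})=1-o(1).\qquad∎$$

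### E. The Bayes risk

Fix a typical $(y,\tau)$ and an estimate $\hat F$. Let $D=\max_x|f_x(a_x)|=O(\Delta)$. For every real vector $\theta$, define
$$\operatorname{err}(\theta)=\min\Big\{2D,\ \max_x|F_{p_\theta}(t_x)-\hat F(t_x)|\Big\}.$$
The map $\theta\mapsto F_{p_\theta}(t_x)$ is affine with linear part $f_x$. By the triangle inequality,
$$\operatorname{err}(\theta+a_x)+\operatorname{err}(\theta-a_x)\ge2|f_x(a_x)|.$$
Average this over $x$ and over $\theta\sim\nu$, and apply Lemma 5.5 to $R$ and to $-R$. Together with Lemma 5.3, this gives
$$\mathbb E_\nu\operatorname{err}\ge\operatorname{avg}_xf_x(a_x)-o(D)\ge W\sqrt{\frac{2(1-4\beta)dS}{\operatorname{tr}A}}-o(\Delta).$$

By Hölder's inequality,
$$\mathbb E\big[\mathbf 1\{\text{typical}\}(\operatorname{tr}A)^{-1/2}\big]\ge\frac{\mathbb P(\text{typical})^{3/2}}{(\mathbb E\operatorname{tr}A)^{1/2}}.$$
Lemma 5.2 and (4) now show that the Bayes risk is at least $(1-O(\beta)-o(1))(T/\pi)^d\sqrt{2dS/N}$. The worst-case risk is at least the Bayes risk, so Proposition 4.1 follows. ∎

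## VI. Asymptotically optimal schemes

In this section $T=\log k$. Let $K$ be the odd number in $\{k,k+1\}$, and write $H=H_K$.

### A. The privatization scheme and the estimator

For $1\le\ell\le(K-1)/2$, put
$$\mu_\ell=H(\ell-1)-H(\ell)>0,\qquad n_\ell=\lfloor K/\ell\rfloor,\qquad\Lambda=\sum_\ell\mu_\ell K/n_\ell .$$
We have $\ell\le K/n_\ell\le\ell+2\ell^2/K$. Since $H((K-1)/2)=0$, we also have $\sum_\ell\ell\mu_\ell=\bar H_K((K-1)/2)$. Lemma 4.2(c) therefore gives
$$\Lambda=T/\pi+O(1).$$

A *random arc system* on $\mathbb Z_K$ is drawn as follows. Choose $\ell$ with probability $\mu_\ell K/(n_\ell\Lambda)$. Then lay down $n_\ell$ consecutive disjoint arcs of length $\ell$, starting at a uniformly random point.

Given $\ell$, each particular arc of that length appears with probability $n_\ell/K$. So $z$ and $z+v$ lie in a common arc with probability
$$\Gamma(v)=\Lambda^{-1}\sum_\ell\mu_\ell(\ell-\|v\|)_+.$$
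It follows that
$$\Gamma(v)-\Gamma(v+1)=H(v)/\Lambda\quad\text{for all }v\in\mathbb Z_K.\tag{11}$$
Indeed, the sum telescopes for $0\le v\le(K-1)/2$, and the other values follow from Lemma 4.2(a).

**Definition 6.1.** The user draws $d$ independent arc systems, independently of the sample, and takes the products of their arcs as boxes. The report consists of the boxes and the unary encoding of the sample. From a report, the statistician computes
$$g_t=\frac{\Lambda^d}\kappa\sum_{z\in\mathbb Z_K^d}s(z)\prod_iH(t_i-z_i).$$

Let $\Phi(v)=\Lambda\sum_{v'}H(v-v')\Gamma(v')$. Then
$$\mathbb E_xg_t=\prod_i\Phi(t_i-x_i),\qquad\mathbb E_0g_t=0,\qquad\mathbb E_0g_t^2\le\frac{\Lambda^{2d}}\kappa,\qquad|g_t|=O\Big(\frac{T^{2d}}{\sqrt\kappa}\Big).\tag{12}$$
The two equalities follow from (1). The null variance does not depend on $t$, by rotation invariance, and its average over $t$ is bounded using Lemma 4.2(b). The last bound follows from Lemma 4.2(c).

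By (11) and Lemma 4.2(a),(b),
$$\Phi(v)-\Phi(v-1)=\mathbf 1\{v=0\}-1/K.$$
Since $\Phi$ has zero sum, $|\Phi|\le1$. Summing the last identity gives, for $x,t\in[K]$,
$$\mathbf 1\{x\le t\}=\Phi(t-x)+t/K-\Phi(-x).\tag{13}$$

A user's own box changes the variance of $g_t$, and the next lemma controls this effect.

**Lemma 6.2.** *Fix $x\in\mathbb Z_K$. Let $q(t)$ be the sum of $H(t-z)$ over the arc containing $x$, or $0$ if there is no such arc. Then $\mathbb P(|q(t)|>L)=O(e^{-L})$ for $L\ge0$, uniformly in $x,t$ and $K$. Moreover, $q$ is monotone on each of two complementary arcs.*

The proof is given in Appendix C.

### B. The maximum error

**Proposition 6.3.** *Suppose that $T=N^{o(1)}$, $U\to\infty$ and $U=O(T)$. There is a non-interactive protocol with an estimator $\tilde F$ such that*
$$\mathbb E\max_{t\in\mathcal T}|\tilde F(t)-F_p(t)|\le(1+o(1))(T/\pi)^d\sqrt{2U/N},$$
*uniformly over $p$ and over nonrandom sets $\mathcal T\subseteq[k]^d$ with $\log(2|\mathcal T|)\le U$.*

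*Proof.* Put $\Delta=T^d\sqrt{U/N}$. In each use of (2) below, the second term is $O(T^{2d}U/(n\sqrt\kappa))$. This equals $O(\Delta\,T^d\sqrt{U/n})=o(\Delta)$, so we omit it.

**1. Lower-dimensional terms.** Multiply (13) over the coordinates, and split bounded factors into their positive and negative parts. This expresses $\mathbf 1\{x\le t\}$ as $\prod_i\Phi(t_i-x_i)$ plus $O(1)$ terms of the form
$$c(t)\,\chi(x)\prod_{i\in\sigma}\Phi(t_i-x_i),\qquad\sigma\subsetneq[d],\quad|c|\le1,\quad0\le\chi\le1.$$

Assign $\lceil n/T\rceil$ users to each such term. With probability $\chi(x)$, such a user applies the $|\sigma|$-dimensional scheme to the coordinates in $\sigma$. Otherwise the user sends a report from its null law. For $\sigma=\emptyset$ there is a single box.

The report has density $1+\chi s$ with respect to the null law, so it is $\epsilon$-locally private. The corresponding statistic $g_t$ has mean $\chi(x)\prod_{i\in\sigma}\Phi(t_i-x_i)$ and second moment $O(T^{2d-2}/\kappa)$. By (2), these terms are estimated with expected maximum error $O(T^{d-1}\sqrt{TU/N})=o(\Delta)$.

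The remaining $(1-o(1))n$ users follow Definition 6.1, and we average their statistics $g_t$. Adding all the estimates gives an unbiased estimator $\tilde F$.

**2. The main term.** Couple each remaining report with a null report that has the same boxes and the same bits outside the user's own box. Then
$$g_t=g_t^0+\frac{\Lambda^d}\kappa\,\xi\prod_iq_i(t_i).$$
Here $g_t^0$ comes from the null report, and $|\xi|=O(\sqrt\kappa)$. The functions $q_i$ are those of Lemma 6.2, and they are independent given the sample.

By (2) and (12), the averages of $g_t^0$ have expected maximum absolute value at most $(1+o(1))\Lambda^d\sqrt{2U/N}$. It remains to show that the centered averages of the second summand contribute $o(\Delta)$.

**3. The user's own box.** Let $L=U^{1/(4d)}$, and let $q_i^L$ be $q_i$ clipped to $[-L,L]$. Telescoping the product and applying Lemma 6.2 gives
$$\mathbb E\Big(\prod_iq_i(t_i)-\prod_iq_i^L(t_i)\Big)^2=O(e^{-L}).$$
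By (2), this difference contributes $O(e^{-L/2}\Delta)=o(\Delta)$.

Each $q_i^L$ has total variation at most $4L$. It is therefore a combination of step functions whose coefficients have absolute sum at most $5L$. So $\xi\prod_iq_i^L(t_i)$ equals $O(\sqrt\kappa L^d)$ times a convex combination of functions $\pm\mathbf 1\{a\le t\}$.

Symmetrize, and use Jensen's inequality to replace each user's convex combination by one randomly chosen member. Then (3) bounds the contribution of the clipped product by
$$O(\Lambda^dL^d/\sqrt N)=O(U^{-1/4}\Delta)=o(\Delta).\qquad∎$$

Taking $\mathcal T=[k]^d$ and $U=d\log k+\log2$ completes the proof of Theorem 3.1.

### C. Large alphabets without interaction

Let $d=1$. Form the binary tree of integer intervals by repeatedly halving $(0,k]$. Its depth is $D=\lceil\log_2k\rceil$.

Set $\hat F(0)=0$ and $\hat F(k)=1$, and proceed down the tree. If $(l,r]$ is split at $t$, put
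$$\hat F(t)=\operatorname{median}\{\hat F(l),\tilde F(t),\hat F(r)\}.$$
The resulting function is nondecreasing.

Let $\mathcal T$ be the set of split points of the intervals with mass greater than $N^{-1/2}$. This set is nonrandom, and $|\mathcal T|\le D\sqrt N$. Put $E=\max_{t\in\mathcal T}|\tilde F(t)-F_p(t)|$.

We claim that $|\hat F-F_p|\le E$ on $\mathcal T$, and we argue by induction down the tree. Both $\hat F(l)$ and $\tilde F(t)$ are at most $F_p(t)+E$, so the median is too. The lower bound follows in the same way from $\hat F(r)$ and $\tilde F(t)$.

Every point outside $\mathcal T\cup\{0,k\}$ lies in an interval of mass at most $N^{-1/2}$ whose endpoints belong to $\mathcal T\cup\{0,k\}$. By monotonicity,
$$\max_t|\hat F(t)-F_p(t)|\le E+N^{-1/2}.$$
Proposition 6.3 with $U=\log(2D\sqrt N)=(\frac12+o(1))\log N$ completes the proof of Theorem 3.2(a).

### D. Large alphabets with two rounds

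Suppose that $T=o(\log^2N)$, and put $\varrho=\sqrt T/\log N\to0$. The first round uses $\lceil\varrho n\rceil$ users. Each chooses a uniform depth in $[D]$ and applies unary encoding, with the tree intervals at that depth as boxes.

Consider an interval $J$ at depth $l$. By (1), the statistic $(D/\kappa)s(J)\mathbf 1\{\text{depth}=l\}$ has mean $p(J)$. Its second moment is $O(D/\kappa)$, and its absolute value is $O(D/\sqrt\kappa)$. Let
$$\alpha=C_1\sqrt{\frac{D\log N}{\varrho N}}=o\Big(\frac{(\log N)^{3/2}}{\sqrt N}\Big).$$
If the constant $C_1$ is large enough, Bernstein's inequality shows that the average of these statistics is within $\alpha/2$ of $p(J)$, except with probability $N^{-2}$.

At most $4D/\alpha\le4D\sqrt N$ intervals are children of intervals with mass greater than $\alpha/2$. With probability $1-o(N^{-1/2})$, all of them are estimated to within $\alpha/2$.

Split the root, and continue to split every non-singleton interval whose estimate exceeds $\alpha$. On the event just described, induction shows that every split interval has mass greater than $\alpha/2$. The final partition then has at most $k'=\lceil5D\sqrt N\rceil$ intervals. Each of them is a singleton or has mass at most $3\alpha/2$. If the partition has more than $k'$ intervals, we output $0$.

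In the second round, the remaining users apply the protocol of Theorem 3.1 to the index of their interval, with alphabet size $k'$. Since $\log k'=(\frac12+o(1))\log N$, the expected maximum error at the endpoints of the intervals is at most
$$(1+o(1))\frac{(\log N)^{3/2}}{2\pi\sqrt N}.$$
Clip the estimate to $[0,1]$ and extend it as a step function. This adds at most $3\alpha/2$ to the error, and the exceptional event adds $o(N^{-1/2})$ to the risk. Theorem 3.2(b) follows.

*Proof of Corollary 3.3.* For the upper bound, divide $[0,1]$ into $\lceil\sqrt N\rceil$ equal bins and apply Theorem 3.1. Binning adds at most $M/\sqrt N$ to the error.

For the lower bound, use Case 1 of Proposition 4.1 with $m=\lfloor N^{1/(2+6\beta)}\rfloor$. Spreading $p_\theta$ evenly over $m$ equal bins gives a density at most $1+\rho<M$. Any protocol for such densities yields one for the bin index, because a user can privately draw a uniform point in the bin. ∎

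## VII. Outlook: Open questions

### A. Large alphabets in higher dimensions

For $d\ge2$, Theorem 3.1 stops at $k^d\approx\sqrt N$. Beyond this point, positivity restricts the prior at the finest scales. We do not know the constant in that range, or for bounded densities on $[0,1]^d$.

### B. Other regimes

Our results do not cover $\epsilon\to\infty$, or alphabets so large that $\log k$ is a fixed power of $N$. The latter range includes non-interactive estimation to a fixed accuracy. We also do not determine the second-order terms, which may matter at practical values of $k$. Finally, the reports in Definition 6.1 are long, and it would be useful to attain the same constants with short ones.

## Appendix A. Proof of Lemma 4.2

Part (a) follows from the symmetry and monotonicity of the cotangent. Summing a geometric series gives
$$H(v)=-\frac{\mathrm i}K\sum_{j=1}^{K-1}e^{2\pi\mathrm ij(v+1/2)/K},$$
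and (b) follows from the orthogonality of characters.

On $(0,\pi/2]$ we have $\cot w=1/w+O(1)$ and $|\cot'w|=O(w^{-2})$. Hence
$$H(v)=\frac1{\pi(v+1/2)}+O(1/K)\quad\text{for }0<v+\tfrac12\le K/2.$$
Part (c) follows from these estimates and the identity $\bar H_K(t)=\bar H_K(K-t)$. ∎

## Appendix B. Proof of Lemma 5.4

Define
$$\mathcal K_J(w)=\sum_{J_0<j\le J}\frac{\cos(2\pi jw)}{\pi j}.$$
For $J\le J_1$ we have $|\mathcal K_J|=O(S)$ and $\mathcal K_J(0)\le\pi^{-1}\log(J/J_0)$. Summation by parts gives
$$|\mathcal K_{J_1}(w)-\mathcal K_J(w)|=O(1/(Jw)),\qquad J_0\le J\le J_1,\quad0<w\le\tfrac12.\tag{14}$$
By (4), $\gamma^2=O(S^{1-d})$.

The low frequencies contribute $\gamma^2\prod_i\mathcal K_{J_1}(\delta_i)$ to $\langle c_x,c_{x'}\rangle$. In Case 2, the sum of $\cos(2\pi j(x-x')/m)$ over $1\le j<m/2$ is $O(1)$ when $x\ne x'$. The high frequencies therefore contribute $O(\gamma^2\lambda J_1/m)=O(Sm^{-\beta})=o(1)$.

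Part (a) now follows from (14) with $J=J_0$, applied in the coordinate where $\delta_i=\delta$.

For (b), let $J^i$ be the largest number of the form $2^lJ_0$ not exceeding $\min(J_1,1/\delta_i)$. Let $c'$ be the corresponding projection. Either $2J^i>J_1$ or $2J^i>1/\delta_i$. In both cases $\mathcal K_{J_1}(\delta_i)-\mathcal K_{J^i}(\delta_i)=O(1)$: directly in the first case, and by (14) in the second. Hence
$$\langle c_x-c',c_{x'}\rangle=\gamma^2\Big(\prod_i\mathcal K_{J_1}(\delta_i)-\prod_i\mathcal K_{J^i}(\delta_i)\Big)+o(1)=O(1).$$

Finally, $W\ge\mathcal K_{J_1}(0)^d$ and $\pi\mathcal K_{J_1}(0)\ge(1-4\beta)S$ for large $m$. Therefore
$$|c'|^2=\gamma^2\prod_i\mathcal K_{J^i}(0)\le\frac{\gamma^2W}{\mathcal K_{J_1}(0)}\min_i\mathcal K_{J^i}(0)\le2d\min_i\log\frac{J^i}{J_0}\le2\sum_i\log\frac{J^i}{J_0}.$$
Since $J^i\le1/\max(\delta_i,1/m)$, the claim follows. ∎

## Appendix C. Proof of Lemma 6.2

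If the arc is $\{a+1,\dots,a+\ell\}$, then $q(t)=\bar H_K(t-a)-\bar H_K(t-a-\ell)$. Let $w=1+\min(\|t-a\|,\|t-a-\ell\|)$. The two distances differ by at most $\ell$, so Lemma 4.2(c) gives
$$|q(t)|\le\pi^{-1}\log(1+\ell/w)+O(1).$$
For $L$ above an absolute constant, $|q(t)|>L$ thus forces $w=O(\ell e^{-\pi L})$. Since $w\ge1$, this holds for only $O(\ell e^{-\pi L})$ values of $a$. Given $\ell$, each of these arcs appears with probability $n_\ell/K\le1/\ell$. This proves the tail bound.

Next,
$$q(t)-q(t-1)=H(t-a-1)-H(t-a-1-\ell).$$
Since $H$ decreases on $\{0,\dots,K-1\}$, this difference is positive when $t$ lies in the arc and negative otherwise. ∎
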